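\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[A short proof of the limit distribution criterion]{A short proof of the limit distribution criterion for Hodge spectral exponents of irreducible plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberich-Carrami\~nana, \`Alvarez Montaner and G\'omez-L\'opez proved that the distribution of the Hodge spectral exponents of a sequence of irreducible plane curves tends to K.~Saito's continuous distribution exactly when $\beta_g/\mu\to0$. We give a short proof. It replaces the exponents below $1$ by a staircase density, with a counting error smaller than the multiplicity of the curve.
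\end{abstract}

\maketitle

\section{Introduction}

Consider a holomorphic germ $f\colon(\C^{n+1},0)\to(\C,0)$ with an isolated critical point of Milnor number $\mu$. Steenbrink's mixed Hodge structure on the vanishing cohomology \cite{St} attaches to $f$ its \emph{Hodge spectral exponents}. These are rational numbers
\[
0<\alpha_1\leqslant\dots\leqslant\alpha_\mu<n+1,
\qquad \alpha_\nu+\alpha_{\mu+1-\nu}=n+1 .
\]
Their \emph{distribution} is the probability measure $D_f(s)=\frac1\mu\sum_{\nu}\delta(s-\alpha_\nu)$. K.~Saito \cite{KS} proposed to compare it with a continuous model.

\begin{definition}
The \emph{continuous distribution} $N_{n+1}$ is the density of a sum of $n+1$ independent random variables, each uniform on $[0,1]$. The \emph{cumulative difference function} of $f$ is
\[
\phi_f(r)=\int_0^r N_{n+1}(s)\,ds-\frac1\mu\,\#\{\alpha_\nu\leqslant r\},
\qquad 0\leqslant r\leqslant\tfrac{n+1}{2},
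\]
where the exponents are counted with multiplicity.
\end{definition}

\begin{question}[K.~Saito]
Along which sequences of singularities does $D_f$ tend to $N_{n+1}$?
\end{question}

Limits are weak limits of probability measures, or equivalently pointwise limits of their Fourier transforms. Since $N_{n+1}$ has no atoms and all the measures are symmetric about $(n+1)/2$, we have $D_f\to N_{n+1}$ if and only if $\phi_f\to0$ pointwise.

The first answers concerned particular families.

\begin{proposition}[{\cite[(3.7), (3.9)]{KS}}]
The convergence $D_f\to N_{n+1}$ holds for quasi-homogeneous singularities of degree $1$ whose weights all tend to $0$. It also holds for irreducible plane curves when the denominator $n_g$ of the last Puiseux pair tends to infinity and the other entries of the pairs stay fixed.
\end{proposition}

\begin{proposition}[Almir\'on and Schulze \cite{AS}]
The convergence $D_f\to N_{n+1}$ holds for Newton non-degenerate singularities whose Newton diagrams are dilations of a fixed diagram by factors tending to infinity.
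\end{proposition}

Alberich-Carrami\~nana, \`Alvarez Montaner and G\'omez-L\'opez \cite{AAG} settled the question for irreducible plane curves. If $m$ is the multiplicity and $\beta_g/m$ the last characteristic exponent, then $D_f\to N_2$ if and only if $\beta_g/\mu\to0$. They start from M.~Saito's list of the exponents \cite{MS}, grouped into arithmetic progressions, and count the exponents exactly. With the help of several lemmas on numerical invariants, this yields closed formulas for $\phi_f$ and $\mu$ (see also \cite{GL}). The criterion then follows from a term by term analysis, a result on log-canonical thresholds and a separate argument for bounded multiplicity.

\medskip

The purpose of this note is to prove their criterion without that computation. We start from the same progressions, but replace each one by its density before adding them up. The densities telescope in one line to a staircase function. There are only $m-1\leqslant\sqrt\mu$ progressions, so all rounding errors can be discarded at once (Theorem~\ref{thm:count}). This gives an estimate of $\phi_f$ with $\beta_g/\mu$ as a visible factor (Theorem~\ref{thm:phi}), and the criterion is read off from it (Theorem~\ref{thm:main}). We use no result of \cite{AAG} and no formula for $\mu$.

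An analogous approximation is known in knot theory, where Gambaudo and Ghys \cite{GG} compare signature functions of braids with piecewise linear functions, up to an error controlled by the number of strands. Their results are not needed here.

\section{Irreducible plane curve singularities}

This section fixes notation and recalls M.~Saito's list. A general reference for plane curves is \cite{CA}. We write $\fl{x}$ and $\{x\}$ for the integer and fractional parts of $x$.

\subsection{Numerical invariants}

Let $f\in\C\{x,y\}$ be irreducible, of multiplicity $m\geqslant2$, with characteristic exponents $1<\beta_1/m<\dots<\beta_g/m$. As usual, put
\[
e_0=m,\qquad e_j=\gcd(e_{j-1},\beta_j),\qquad n_j=e_{j-1}/e_j\qquad(1\leqslant j\leqslant g),
\]
so that $e_0>e_1>\dots>e_g=1$. We work with the positive increments
\[
d_1=\beta_1,\qquad d_j=\beta_j-\beta_{j-1}\quad(2\leqslant j\leqslant g),
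\]
whose sum is $\beta_g$. Define $\bar\beta_1,\dots,\bar\beta_g$ by
\begin{equation}\label{eq:rec}
\bar\beta_1=d_1,\qquad \bar\beta_j-n_{j-1}\bar\beta_{j-1}=d_j\quad(2\leqslant j\leqslant g).
\end{equation}
Together with $m$, these are the usual generators of the semigroup of the curve.

The Milnor number is the intersection multiplicity of $\partial f/\partial x$ and $\partial f/\partial y$. Both have order at least $m-1$, so
\begin{equation}\label{eq:mu}
\mu\geqslant(m-1)^2 .
\end{equation}

\subsection{Hodge spectral exponents}

\begin{theorem}[M.~Saito {\cite[Theorem 1.5 and (1.5.2)]{MS}}]\label{thm:saito}
The number $1$ is not a Hodge spectral exponent of $f$. The exponents smaller than $1$ are, with multiplicity, the numbers
\[
\frac{c}{e_j}+\frac{b}{e_{j-1}}+\frac{a}{\bar\beta_j}
\qquad\text{that are smaller than}\qquad \frac{c+1}{e_j},
\]
where $j,b,c,a$ are integers with $1\leqslant j\leqslant g$, $\ 0<b<n_j$, $\ 0\leqslant c<e_j$ and $a\geqslant1$.
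\end{theorem}

In particular, $\#\{\alpha_\nu\leqslant1\}=\mu/2$ by symmetry.

\begin{remark}
The statement in \cite{MS} uses $k_j=d_j/e_j$ and $w_j=\bar\beta_j/e_j$. Its recursion $w_j=w_{j-1}n_{j-1}n_j+k_j$ is \eqref{eq:rec} divided by $e_j$, and its condition $b/n_j+a/w_j<1$ is the inequality above.
\end{remark}

\section{Cumulative difference function \texorpdfstring{$\phi_f$}{}}

We prove two estimates for a curve $f$ as above. The first says that the exponents below $1$ follow a staircase density.

\begin{theorem}\label{thm:count}
For every $r\in[0,1]$,
\[
\#\{\alpha_\nu\leqslant r\}=\int_0^r\sum_{j=1}^g d_j\fl{e_{j-1}s}\,ds-\theta(r),
\qquad\text{where}\quad 0\leqslant\theta(r)\leqslant m-1 .
\]
\end{theorem}

\begin{theorem}\label{thm:phi}
For every $r\in[0,1]$,
\[
\phi_f(r)=\frac{\beta_g}{2\mu}\bigl(r(1-r)-\eta(r)\bigr)+\varepsilon(r),
\qquad\text{where}\quad 0\leqslant\eta(r)\leqslant\frac18,\quad
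|\varepsilon(r)|\leqslant\frac1{\sqrt\mu}.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:count}}

To each triple $(j,b,c)$ in Theorem~\ref{thm:saito} attach the interval
\[
I_{j,b,c}=\Bigl[\frac{c}{e_j}+\frac{b}{e_{j-1}},\ \frac{c+1}{e_j}\Bigr).
\]
The number of triples is $\sum_j(n_j-1)e_j=\sum_j(e_{j-1}-e_j)=m-1$.

The exponents belonging to a triple are the points of its interval at distance $1/\bar\beta_j$, $2/\bar\beta_j,\dots$ from the left endpoint. Hence, if $I_{j,b,c}\cap[0,r]$ has length $\ell$, the number of those exponents in $[0,r]$ lies between $\bar\beta_j\ell-1$ and $\bar\beta_j\ell$. Summing over the triples, we get
\[
\#\{\alpha_\nu\leqslant r\}=\int_0^r\rho(s)\,ds-\theta(r),
\qquad
\rho=\sum_{j,b,c}\bar\beta_j\,\mathbf 1_{I_{j,b,c}},
\qquad 0\leqslant\theta(r)\leqslant m-1 .
\]

A point $s\in[0,1)$ lies in $I_{j,b,c}$ exactly when $c=\fl{e_js}$ and $b\leqslant n_j\{e_js\}$. For fixed $j$, it therefore lies in $\fl{n_j\{e_js\}}=\fl{e_{j-1}s}-n_j\fl{e_js}$ of the intervals. Using \eqref{eq:rec} and $\fl{e_gs}=0$, we conclude that
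\[
\rho(s)=\sum_{j=1}^g\bar\beta_j\bigl(\fl{e_{j-1}s}-n_j\fl{e_js}\bigr)
=\sum_{j=1}^g d_j\fl{e_{j-1}s},
\]
as required. \qed

\begin{example}
For $(m;\beta_1,\beta_2)=(4;6,7)$ there are three intervals. Two of them, $[\frac14,\frac12)$ and $[\frac34,1)$, carry the density $\bar\beta_1=6$. The third, $[\frac12,1)$, carries the density $\bar\beta_2=13$. On the four quarters of $[0,1)$ the total density is $0,6,13,19$, which is $6\fl{4s}+\fl{2s}$.
\end{example}

\subsection{Proof of Theorem \ref{thm:phi}}

Since $N_2(s)=s$ on $[0,1]$ and $\#\{\alpha_\nu\leqslant1\}=\mu/2$, we have
\[
\mu\,\phi_f(r)=r^2\,\#\{\alpha_\nu\leqslant1\}-\#\{\alpha_\nu\leqslant r\}.
\]
Apply Theorem~\ref{thm:count} to both counts. The errors contribute $\mu\,\varepsilon(r):=\theta(r)-r^2\theta(1)$, whose absolute value is at most $m-1\leqslant\sqrt\mu$ by \eqref{eq:mu}. Writing $e=e_{j-1}$, the coefficient of $d_j$ is
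\begin{align*}
r^2\,\frac{e-1}{2}-\int_0^r\fl{es}\,ds
&=\int_0^r\bigl(\{es\}-s\bigr)\,ds
=\frac{\fl{er}+\{er\}^2}{2e}-\frac{r^2}{2}\\
&=\frac12\Bigl(r(1-r)-\frac{\{er\}(1-\{er\})}{e}\Bigr).
\end{align*}
Call the last fraction $\eta_j(r)$. It lies in $[0,\frac18]$ because $e\geqslant2$. Since $\sum_jd_j=\beta_g$, the theorem holds with the weighted average $\eta=\frac1{\beta_g}\sum_jd_j\eta_j$. \qed

\section{Characterization of the limit distribution}

We can now deduce the main theorem of \cite{AAG}.

\begin{theorem}\label{thm:main}
Consider any sequence $(f^{(i)})_{i\geqslant0}$ of irreducible plane curve singularities. Denote by $\mu^{(i)}$ the Milnor number of $f^{(i)}$, by $m^{(i)}$ its multiplicity and by $\beta_g^{(i)}/m^{(i)}$ its last characteristic exponent, where $g$ may depend on $i$. Then
\[
\lim_{i\to\infty}D_{f^{(i)}}=N_2
\qquad\Longleftrightarrow\qquad
\lim_{i\to\infty}\frac{\beta_g^{(i)}}{\mu^{(i)}}=0 .
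\]
\end{theorem}

\begin{proof}
We omit the index $i$. Theorem~\ref{thm:phi} gives
\begin{equation}\label{eq:two}
\frac{\beta_g}{16\mu}-\frac1{\sqrt\mu}
\ \leqslant\ \phi_f\bigl(\tfrac12\bigr)
\ \leqslant\ \sup_{r\in[0,1]}|\phi_f(r)|
\ \leqslant\ \frac{\beta_g}{8\mu}+\frac1{\sqrt\mu}.
\end{equation}

If $\beta_g/\mu\to0$, then $\mu\to\infty$. The upper bound shows that $\phi_f\to0$ uniformly, so $D_f\to N_2$.

Conversely, suppose that $D_f\to N_2$. For each $r\in(0,1)$, the ratio $\#\{\alpha_\nu\leqslant r\}/\mu$ tends to $r^2/2>0$. Its numerator is then eventually at least $1$, so $\limsup 1/\mu\leqslant r^2/2$. As $r$ is arbitrary, $\mu\to\infty$. Since $\phi_f(\frac12)\to0$, the lower bound in \eqref{eq:two} gives $\beta_g/\mu\to0$.
\end{proof}

The following consequence covers the families in \cite[Section 4]{AAG} in which a single $n_k$ tends to infinity.

\begin{corollary}
If the multiplicities of a sequence of irreducible plane curves tend to infinity and their last characteristic exponents stay bounded, then $D_f\to N_2$.
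\end{corollary}

\begin{proof}
By \eqref{eq:mu}, we have $\beta_g/\mu\leqslant(\beta_g/m)\cdot m/(m-1)^2\to0$.
\end{proof}

\begin{remark}
The staircase also explains the example of \cite[Section 5]{AAG}, which shows that $m\to\infty$ alone is not enough. There $(e_0,e_1)=(4k,2)$ and $(d_1,d_2)=(4k+2,\,2k^3+1)$, so Theorem~\ref{thm:count} reads
\[
\#\{\alpha_\nu\leqslant r\}=2k^3\int_0^r\fl{2s}\,ds+O(k^2).
\]
Taking $r=1$ gives $\mu=2k^3+O(k^2)$. By symmetry, $D_f$ tends to the uniform distribution on $[\frac12,\frac32]$ as $k\to\infty$.
\end{remark}

\begin{thebibliography}{AAG24}

\bibitem[AAG24]{AAG}
M.~Alberich-Carrami\~nana, J.~\`Alvarez Montaner and R.~G\'omez-L\'opez,
\emph{Limit distribution of Hodge spectral exponents of irreducible plane curve singularities},
arXiv:2405.04504 (2024).

\bibitem[AS22]{AS}
P.~Almir\'on and M.~Schulze,
\emph{Limit spectral distribution for non-degenerate hypersurface singularities},
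C. R. Math. Acad. Sci. Paris \textbf{360} (2022), 699--710.

\bibitem[CA00]{CA}
E.~Casas-Alvero,
\emph{Singularities of plane curves},
London Math. Soc. Lecture Note Ser., vol.~276, Cambridge University Press, 2000.

\bibitem[GG05]{GG}
J.-M.~Gambaudo and \'E.~Ghys,
\emph{Braids and signatures},
Bull. Soc. Math. France \textbf{133} (2005), 541--579.

\bibitem[GL24]{GL}
R.~G\'omez-L\'opez,
\emph{On the behaviour of Hodge spectral exponents of plane branches},
Reports@SCM \textbf{9} (2024), 77--86.

\bibitem[KS83]{KS}
K.~Saito,
\emph{The zeroes of characteristic function $\chi_f$ for the exponents of a hypersurface isolated singular point},
Algebraic varieties and analytic varieties (Tokyo, 1981), Adv. Stud. Pure Math., vol.~1, 1983, 195--217.

\bibitem[MS00]{MS}
M.~Saito,
\emph{Exponents of an irreducible plane curve singularity},
arXiv:math/0009133 (2000).

\bibitem[St77]{St}
J.~H.~M.~Steenbrink,
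\emph{Mixed Hodge structure on the vanishing cohomology},
Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\end{thebibliography}

\end{document}
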